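\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\va}{\vec{a}}
\newcommand{\vt}{\vec{t}}
\newcommand{\vo}{\vec{o}}
\newcommand{\vx}{\vec{x}}
\newcommand{\vy}{\vec{y}}
\newcommand{\vz}{\vec{z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
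\newcommand{\cR}{\mathcal{R}}
\newcommand{\Ctwo}{\mathcal{C}^2}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\el}{\mathsf{el}}
\newcommand{\rew}{\mathsf{rew}}
\newcommand{\hgt}{\mathsf{ht}}
\newcommand{\sw}{\mathsf{sw}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Ch}{\mathbf{Ch}}
\newcommand{\Sat}{\mathbf{Sat}}
\newcommand{\fus}{\mathbf{fus}}
\newcommand{\fps}{\mathbf{fps}}
\newcommand{\cut}{\triangleright}
\newcommand{\dn}[1]{{\downarrow}_{#1}}
\newcommand{\pred}[1]{\mathtt{#1}}
\newcommand{\defend}{\hfill$\Diamond$}

\begin{document}

\title[Querying via Tree-Automatic Countermodels]{Querying via Tree-Automatic Countermodels,\\ and Quantifier Elimination for the Chase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the two main sources of decidable querying, finite width and first-order rewritability, have a common explanation: the existence of tree-automatic countermodels. The corresponding width measure, which we call \emph{setwidth}, generalizes partitionwidth and is FO-friendly. We prove that it controls conjunctive querying for every finite-unification set of existential rules, even when stratified on top of a finite-partitionwidth set. No MSO-friendly measure achieves this. Setwidth also captures the guarded and triguarded fragments with transitive guards, and for two-variable logic with counting we prove the conjectured finite-cliquewidth-model property. This covers all the cases that Feller, Lyon, Ostropolski-Nalewaja and Rudolph list as lacking a width-based argument. We further characterize finite-unification sets through their universal models. They are exactly the rulesets for which \emph{every first-order query} on the saturated chase can be rewritten into a first-order query on the input. Hence each such knowledge base has a universal model whose first-order theory is decidable and stable.
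\end{abstract}

\maketitle

\section{Introduction}

Logical entailment is undecidable in general, and much of database theory and knowledge representation is concerned with the cases in which it is not. Many such cases are known, and one would like to derive them from a few principles. For existential rules, two principles dominate \cite{BLMS11}. Either the knowledge base has a structurally simple universal model, or every conjunctive query can be rewritten into a first-order query on the database. Rulesets of the second kind are called \emph{finite-unification sets} ($\fus$).

Feller, Lyon, Ostropolski-Nalewaja and Rudolph \cite{FLOR25} turned the first principle into a general method. Suppose that every non-entailment has a countermodel of finite width, and that the sentences with a model of a given width can be enumerated. Then entailment is decidable. Their most general width measure is Blumensath's \emph{partitionwidth} \cite{Blu06}, for which the enumeration is possible even in monadic second-order logic (MSO). It gives rise to the class $\fps$ of finite-partitionwidth sets of rules.

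The second principle stayed outside this picture, since already very simple $\fus$ rulesets generate grids. The article \cite{FLOR25} leaves three tasks.

\begin{itemize}
\item Find a structural width measure that generalizes the known ones and is friendly to first-order logic (FO), though perhaps not to MSO.
\item Give width-based decidability arguments for $\fus$, for the guarded and triguarded fragments with transitive guards (GF+TG and TGF+TG), and for two-variable logic with counting ($\Ctwo$). The last of these is conjectured there to have models of finite cliquewidth.
\item Determine whether the stratified class $\fps\cut\fus$, which combines both principles, corresponds to a structural property of universal models.
\end{itemize}

For $\fus$ alone, finite countermodels would exist by the BDD/FC conjecture. It has been established for single-head rules over binary signatures \cite{GM13} and for sticky rules \cite{GM17}, further progress is made in \cite{LOT25}, and the general case is listed as open in \cite{OT26}. We neither use nor prove this conjecture. As we will see, finite countermodels cannot suffice for $\fps\cut\fus$ in any case.

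We address all three tasks. Our contributions are as follows.

\begin{itemize}
\item Section~\ref{sec:sw} introduces \emph{setwidth}. It generalizes partitionwidth, is FO-friendly, and remains finite when a pairing function is added. A sentence has a model of finite setwidth iff it has a tree-automatic model.

\item Section~\ref{sec:local} contains the main technical result. For a $\fus$ ruleset, one can certify that a rule application is harmless by inspecting a bounded part of its ancestry. The certificate is inherited by subsequent rule applications.

\item In Section~\ref{sec:fus}, we deduce that \textbf{every non-entailed union of conjunctive queries has a tree-automatic countermodel, for every ruleset in $\fps\cut\fus$} (Corollary~\ref{cor:main}). No MSO-friendly width measure provides countermodels for this class (Proposition~\ref{prop:nomso}).

\item Section~\ref{sec:qe} turns to universal models. We prove that \textbf{a ruleset is $\fus$ iff all first-order queries on its saturated chase are first-order rewritable} (Theorem~\ref{thm:qe}), where ``saturated'' means that each trigger receives infinitely many witnesses. The rewriting is effective. So full first-order querying of this universal model is decidable, with data complexity in $\mathrm{AC}^0$. The characterization fails for the Skolem chase.

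\item Section~\ref{sec:fragments} proves the conjecture on $\Ctwo$, and provides tree-automatic models for GF+TG and TGF+TG.
\end{itemize}

The structures of finite setwidth are not new. They are the finite sets interpretations of labelled trees studied by Colcombet and L\"oding \cite{CL07}, which extend the tree-automatic structures \cite{BG00}. Describing automata with advice by counting equivalence classes goes back to \cite{KRSZ12}, and tree automata have been used for model building before \cite{Pel09}. Likewise, the entailment problems of Sections~\ref{sec:fus} and~\ref{sec:fragments} were known to be decidable. What is new there is the existence of the countermodels. Section~\ref{sec:qe} is in the tradition of Mal'cev's quantifier elimination for term algebras \cite{Mal71}. The closest precursor of Section~\ref{sec:local} is the observation in \cite{OMCR22} that a $\fus$ chase derives the atoms about given terms with bounded delay. Three proofs that the main line of argument does not depend on are given in the appendix.

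\section{Preliminaries}\label{sec:prelim}

\noindent{\bf Instances and queries.}
An \emph{instance} $\cI$ is a countable relational structure over a finite signature. We view it as a set of atoms containing $\top(t)$ for each $t$ in its domain $\dom(\cI)$. A \emph{database} is a finite instance whose elements are constants. Instances are nonempty, except for the auxiliary instances $\cJ$ of Section~\ref{sec:local}. Homomorphisms preserve atoms, and are required to fix constants only in the definition of universal models. Conjunctive queries (CQs) $p(\vx)$ are constant-free. A Boolean union of CQs (UCQ) is a finite disjunction of sentences $p(\va)$, where $\va$ consists of database constants.

\medskip\noindent{\bf Rules and rewritings.}
A \emph{rule} $\rho$ is a constant-free sentence $\varphi(\vx,\vy)\to\exists\vz.\psi(\vy,\vz)$, whose body $\varphi$ and head $\psi$ are conjunctions of atoms sharing exactly the variables $\vy$. It is \emph{full} if $\vz$ is empty. We put $b_\rho(\vy)=\exists\vx.\varphi(\vx,\vy)$. A \emph{ruleset} $\cR$ is a finite set of rules. We write $\Ch(\cK)$ for the Skolem chase of $\cK$ under $\cR$, which applies each rule once to each tuple satisfying $b_\rho$, using nulls that are fresh for $\cK$. We write $\cK\vdash p(\va)$ if $\va$ lies in $\dom(\cK)$ and $\Ch(\cK)\models p(\va)$. Universality of the chase gives:

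\begin{itemize}
\item[(C1)] If $\cK\vdash p(\va)$ and $h$ is a homomorphism from $\cK$ to a model $\cM$ of $\cR$, then $\cM\models p(h(\va))$.
\end{itemize}

The ruleset is $\fus$ if each CQ $p(\vx)$ has a \emph{rewriting} $\rew(p)$. This is a finite union of CQs, possibly equating free variables, such that $\cK\vdash p(\va)$ iff $\cK\models\rew(p)(\va)$. As derivations are finite, it does not matter whether $\cK$ ranges over finite or arbitrary structures. Rewritings under a $\fus$ ruleset are computable \cite{KLMT15}. We mostly use them as follows:

\begin{itemize}
\item[(C2)] If each disjunct of $\rew(p)$ has at most $N$ atoms and $\cK\vdash p(\va)$, then $p(\va)$ already follows from at most $N$ atoms of $\cK$ and the $\top$-atoms of $\va$.
\end{itemize}

We write $\cR_1\cut\cR_2$ for $\cR_1\cup\cR_2$ if applying a rule of $\cR_2$ to an instance never creates a new match of a body of $\cR_1$. In that case:

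\begin{itemize}
\item[(C3)] Every match of a body of $\cR_1$ in the $\cR_2$-chase of $\cK$ is a match in $\cK$.
\end{itemize}

\noindent{\bf Width measures.}
We use the terminology of \cite{FLOR25}. A \emph{width measure} $\w$ maps instances to $\mathbb{N}\cup\{\infty\}$. It is \emph{FO-friendly} (\emph{MSO-friendly}) if the FO (MSO) sentences with a model of width at most $n$ can be enumerated, uniformly in $n$. A ruleset $\cR$ is \emph{$\w$-controllable} if, for every database $\cD$ and Boolean UCQ $q$ with $(\cD,\cR)\not\models q$, some model of $(\cD,\cR)$ of finite width falsifies $q$. For FO-friendly $\w$, this makes UCQ entailment decidable \cite[\S4]{FLOR25}.

An \emph{adorned tree} is the tree $\{0,1\}^*$ with its two successor relations and finitely many arbitrary unary predicates. An instance has finite partitionwidth iff it is MSO-interpretable in an adorned tree \cite{Blu06}. Over binary signatures, this is equivalent to finite cliquewidth \cite[\S6.4]{FLOR25}. A ruleset is $\fps$ if it has a universal model of finite partitionwidth for each database.

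\section{Setwidth: Definition and Properties}\label{sec:sw}

Partitionwidth places the elements of an instance at the nodes of a tree, and bounds the information that passes between a subtree and the rest. Setwidth keeps this bound, but lets one element be spread over finitely many nodes. Let $\Fin$ be the set of finite subsets of $\{0,1\}^*$, and let $T_s$ be the subtree rooted at $s$.

\begin{definition}[setwidth]
Let $Z\subseteq\Fin^k$. Two $k$-tuples $\vec X,\vec X'$ of finite subsets of $T_s$ are \emph{interchangeable at $s$} if
\[
\vec X\cup\vec Y\in Z\iff\vec X'\cup\vec Y\in Z
\]
for all $k$-tuples $\vec Y$ of finite sets disjoint from $T_s$, with unions taken componentwise. The \emph{width} of $Z$ is the supremum, over all $s$, of the number of interchangeability classes at $s$.

The \emph{setwidth} $\sw(\cI)$ is the least $n$ for which some injection $\dom(\cI)\to\Fin$ turns all relations of $\cI$, including $\top$, into relations of width at most $n$. It is $\infty$ if there is no such $n$.\defend
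\end{definition}

\begin{example}
Represent $m\in\mathbb{N}$ by the set of nodes $0^i$ such that the $i$-th bit of $m$ is $1$. To check $x+y=z$, one only needs to know which incoming carry, if any, makes the higher bits correct. Thus $(\mathbb{N},+)$ has finite setwidth.
\end{example}

\subsection{Setwidth and First-Order Logic}

\begin{lemma}\label{lem:mso}
A relation $Z\subseteq\Fin^k$ has finite width iff it is MSO-definable in an adorned tree. Moreover, from $n\geq1$ and $k$ one can compute a single MSO formula which, as the adornment varies, defines exactly the relations of width at most $n$.
\end{lemma}

\begin{proof}
Let $Z$ be defined by a formula of quantifier rank $r$. By the composition theorem for MSO, tuples with the same rank-$r$ type in the adorned subtree $T_s$ are interchangeable. The number of types is bounded independently of $s$.

Conversely, let $Z$ have width at most $n$. Number the classes at each node by $0,\ldots,n-1$, giving $0$ to the tuple of empty sets. The class of a tuple at $s$ is determined by the classes of its restrictions to $T_{s0}$ and $T_{s1}$ and by the $k$ bits ``$s\in X_i$''. Record this dependency in a table $\delta_s$, so that $\delta_s(0,0,\vec0)=0$. Adorn $s$ with $\delta_s$, and the root also with the set of classes contained in $Z$. An MSO formula can evaluate the tables bottom-up, using the value $0$ wherever the subtree misses $\vec X$.

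Any such family of tables defines a relation of width at most $n$, because tuples with the same value at $s$ are interchangeable. On adornments that do not encode such tables, let the formula define $\emptyset$.
\end{proof}

\begin{theorem}\label{thm:friendly}
Setwidth has the following properties.
\begin{enumerate}
\item It is FO-friendly.
\item Every instance of finite partitionwidth has finite setwidth.
\item If the domain and the relations of $\cM$ are FO-definable, with parameters, in an instance of finite setwidth, then $\cM$ has finite setwidth.
\item An FO sentence has a model of finite setwidth iff it has a tree-automatic model.
\end{enumerate}
\end{theorem}

\begin{proof}
Finiteness of a set is MSO-definable in the binary tree. So by Lemma~\ref{lem:mso}, FO formulae about an instance of setwidth at most $n$ translate effectively into MSO formulae about an adorned tree. Parameters become further adornments. This gives (3). Quantifying the adornments existentially and applying Rabin's theorem \cite{Rab69} gives (1).

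For (2), take an MSO-interpretation of the instance in an adorned tree. Mark one representing node $s$ for each element, and code that element by $\{s\}$.

For (4), a satisfiable MSO sentence holds for some regular adornment \cite{Tho97}, and regular adornments are definable in the bare tree. The structures definable on $\Fin$ in the bare tree are precisely the tree-automatic ones \cite[\S3]{CL07}.
\end{proof}

\subsection{Robustness under Pairing}

A finite binary tree has more free positions just below its border than it has nodes. This leaves room to store two elements in one.

\begin{lemma}\label{lem:pair}
For every instance $\cI$ of finite setwidth, there is an instance $\cP$ of finite setwidth with domain $P\supseteq\dom(\cI)$ whose relations include $\dom(\cI)$, the relations of $\cI$, and the graph of an injection
\[
\langle\cdot,\cdot\rangle\colon P\times P\to P\setminus\dom(\cI).
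\]
Moreover, some function $\hgt\colon P\to\mathbb{N}$ satisfies $\hgt\langle x,y\rangle>\max(\hgt(x),\hgt(y))$.
\end{lemma}

\begin{proof}
Let $P=\Fin$. Replace each code $X$ of an element of $\cI$ by $\{\varepsilon\}\cup0X$, and move the adornment into the left subtree. Now all codes contain $\varepsilon$.

Given $X,Y\in\Fin$, let $U$ be the prefix closure of $X\cup Y\cup\{\varepsilon\}$. For $u\in U$, let $e(u)$ be the first of the nodes $u1,u10,u100,\ldots$ outside $U$. Let the bits $x_u$ and $y_u$ indicate whether $u\in X$ and whether $u\in Y$. Put
\[
\langle X,Y\rangle=\{e(u)\,x_u\,y_u\mid u\in U\}.
\]
This function is MSO-definable, and its values do not contain $\varepsilon$. It is injective, as each word $e(u)x_uy_u$ determines $u$, $x_u$ and $y_u$. Finally, let $\hgt(X)$ be the greatest length of a word in $X\cup\{\varepsilon\}$.
\end{proof}

We fix an element $c\in P$ and write $[t_1,\ldots,t_m]$ for $\langle t_1,\langle t_2,\ldots\langle t_m,c\rangle\ldots\rangle\rangle$.

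\section{Locality of Rewritable Rulesets}\label{sec:local}

With pairing, we can name every conceivable rule application. But whether an application really occurs in the chase depends on its entire ancestry, which a first-order formula cannot inspect. We therefore look for a condition of bounded depth. It may admit spurious applications, provided that they do no harm.

Throughout this section, fix a $\fus$ ruleset $\cR$, an instance $\cI$, and a finite set $\cQ$ of CQs that contains $b_\rho$ for every non-full $\rho\in\cR$. Let $N\geq1$ bound the number of atoms in the disjuncts of $\rew(p)$ for all $p\in\cQ$, and put $L=N^2+N$.

\begin{definition}[blocks]
A \emph{block} is a triple $\beta=(\rho,\vt,\vo)$, where $\rho\in\cR$ is non-full with head $\psi(\vy,\vz)$, the \emph{inputs} $\vt$ instantiate $\vy$, and the pairwise distinct \emph{outputs} $\vo$ instantiate $\vz$. A block $\beta'$ is a \emph{parent} of $\beta$ if an output of $\beta'$ is an input of $\beta$.

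A \emph{block system} over $\cI$ is a countable set of blocks whose sets of outputs are disjoint from each other and from $\dom(\cI)$. Each block has a \emph{rank} in $\mathbb{N}$ that exceeds the ranks of its parents.\defend
\end{definition}

Fix a block system. For a set $S$ of blocks, $\el(S)$ is the set of their inputs and outputs, and $\cK+S$ is $\cK$ together with their instantiated heads $\psi(\vt,\vo)$. We also use $+$ for the union of instances.

For a set or tuple $X$ of elements, let $\dn0X=\emptyset$, let $\dn1X$ be the set of blocks with an output in $X$, and for $n\geq1$ let $\dn{n+1}X$ consist of the blocks in $\dn nX$ and their parents. For a set $S$ of blocks, let $\dn nS=S\cup\dn n\el(S)$. Depths add up: $\dn m\el(\dn nX)\subseteq\dn{m+n}X$, and likewise for $S$ in place of $X$.

\begin{definition}[eliminable, sound, reliable, good]\label{def:sound}
A set $S$ of blocks is \emph{eliminable} if for all $p\in\cQ$, all instances $\cJ$, and all $\va$ in $\dom(\cJ)$,
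\begin{equation}\label{eq:elim}
\cI+\cJ+S\vdash p(\va)\quad\Longrightarrow\quad\cI+\cJ+\dn N\big(\dom(\cJ)\cap\el(S)\big)\vdash p(\va).\tag{$*$}
\end{equation}
A block $\beta=(\rho,\vt,\vo)$ is \emph{sound} if
\begin{enumerate}
\item[(S1)] $\cI+\dn N\vt\vdash b_\rho(\vt)$, and
\item[(S2)] every subset of $\dn{N^2}\{\beta\}$ is eliminable.
\end{enumerate}
It is \emph{reliable} if all blocks in $\dn L\{\beta\}$ are sound. An element $t$ is \emph{good} if it is an output or belongs to $\dom(\cI)$, and all blocks in $\dn{N^2+L}\{t\}$ are sound.\defend
\end{definition}

Thus $S$ is eliminable if, in every context, it can be replaced by the recent ancestry of the elements at which the context touches it. If $t$ is good, then all blocks in $\dn{N^2}\{t\}$ are reliable.

\begin{example}
Let $\cR$ consist of $\pred{E}(x,y)\to\exists z.\pred{E}(y,z)$, let $\cI$ have no $\pred{E}$-atom, and let $\cQ$ contain $p=\exists xy.\pred{E}(x,y)$. In a long chain of blocks starting from $\cI$, every block but the first satisfies (S1). So checking rule bodies down to a bounded depth would admit blocks that make $p$ true. Condition (S2), with $\cJ=\emptyset$, rejects them.
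\end{example}

Call $\cJ$ \emph{detached} from $S$ if every element of $\cJ$ that occurs in some block lies in $\dom(\cI)\cup\el(S)$. When proving \eqref{eq:elim}, or a variant with another depth, we may assume that $\cJ$ is detached. Indeed, renaming the offending elements of $\cJ$ to fresh ones does not affect the premise, and undoing the renaming is a homomorphism, which preserves the conclusion. For detached $\cJ$ we have $\dn n\dom(\cJ)=\dn n(\dom(\cJ)\cap\el(S))$.

We first eliminate several sound blocks one after the other, at the cost of a greater depth.

\begin{lemma}\label{lem:coarse}
Let $S$ consist of at most $N$ sound blocks. Then \eqref{eq:elim} holds with $\dn{N^2}$ in place of $\dn N$.
\end{lemma}

\begin{proof}
Let $S=\{\beta_1,\ldots,\beta_k\}$, let $\cJ$ be detached from $S$, and put $X=\dom(\cJ)\cap\el(S)$. For $0\leq j\leq k$, define
\[
\cK_j=\cJ+\dn{jN}X+\bigcup_{i>j}\dn{jN}\{\beta_i\}.
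\]
The premise says $\cI+\cK_0\vdash p(\va)$. Suppose $\cI+\cK_j\vdash p(\va)$ with $j<k$. Write $\cK_j=\cJ'+\dn{jN}\{\beta_{j+1}\}$, where $\cJ'$ collects the other summands. The set $\dn{jN}\{\beta_{j+1}\}$ is eliminable by (S2). Hence $\cI+\cJ'+\dn N\dom(\cJ')\vdash p(\va)$, and this instance is contained in $\cI+\cK_{j+1}$. The claim follows, since $\cK_k\subseteq\cJ+\dn{N^2}X$.
\end{proof}

The lost depth can be recovered by a minimality argument.

\begin{lemma}\label{lem:fine}
Let $S$ be a set of blocks, $\cJ$ an instance, and $X=\dom(\cJ)\cap\el(S)$. Suppose that each block in $\dn LS$ is sound or has an output in $X$. Then \eqref{eq:elim} holds for $S$ and $\cJ$. In particular, every set of reliable blocks is eliminable.
\end{lemma}

\begin{proof}
Assume that $\cJ$ is detached from $S$ and that $\cI+\cJ+S\vdash p(\va)$. Call a finite set $S'\subseteq\dn LS$ \emph{sufficient} if $\cI+\cJ+S'\vdash p(\va)$. Sufficient sets exist by (C2). Choose one, $S'$, whose multiset of ranks is minimal in the well-founded multiset order. By (C2) again, $|S'|\leq N$.

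Let $S_1$ be the least subset of $S'$ that contains all blocks of $S'$ with an output in $X$ and is closed under taking parents within $S'$. Since $|S'|\leq N$, we have $S_1\subseteq\dn NX$. It remains to show that $S_2=S'\setminus S_1$ is empty.

Suppose not. The blocks of $S_2$ have no output in $X$, so they are sound. By detachedness and the choice of $S_1$, none of their outputs occurs in $\cJ+S_1$. Therefore
\[
Y=\dom(\cJ+S_1)\cap\el(S_2)
\]
consists of inputs of blocks in $S_2$. Lemma~\ref{lem:coarse}, applied to $S_2$ and the context $\cJ+S_1$, gives
\[
\cI+\cJ+S_1+\dn{N^2}Y\vdash p(\va).
\]
Moreover,
\[
\dn{N^2}Y\subseteq\dn{N^2}\big(X\cup\el(S_1)\big)\subseteq\dn{N^2+N}X\subseteq\dn LS.
\]
So $S_1\cup\dn{N^2}Y$ is sufficient. But every block in $\dn{N^2}Y$ has smaller rank than some block in $S_2$. This contradicts the minimality of $S'$.
\end{proof}

Since no depth is lost, soundness propagates along rule applications.

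\begin{proposition}\label{prop:local}
Let $\cK=\cI+G$, where $G$ is the set of all reliable blocks.
\begin{enumerate}
\item For $p\in\cQ$ and a tuple $\va$ of good elements, $\cK\vdash p(\va)$ iff $\cI+\dn N\va\vdash p(\va)$.
\item If the inputs of a block $\beta=(\rho,\vt,\vo)$ are good and $\cK\vdash b_\rho(\vt)$, then $\beta$ is reliable and its outputs are good.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We have $\dn N\va\subseteq G$, which gives one direction. For the other, $G$ is eliminable by Lemma~\ref{lem:fine}. Apply \eqref{eq:elim} with $\cJ$ consisting of the $\top$-atoms of $\va$. These atoms already belong to $\cI+\dn N\va$.

(2) It suffices to show that $\beta$ is sound, since all blocks in $\dn{N^2+L}\vt$ are. Condition (S1) follows from (1). For (S2), let $S\subseteq\dn{N^2}\{\beta\}=\{\beta\}\cup\dn{N^2}\vt$, and let $\cJ$ be detached from $S$. Every block in $\dn LS$ other than $\beta$ lies in $\dn{N^2+L}\vt$ and is thus sound. If $\beta\notin S$, then $\beta\notin\dn LS$ by rank, and Lemma~\ref{lem:fine} yields \eqref{eq:elim}. The lemma also applies if $\beta\in S$ and an output of $\beta$ occurs in $\cJ$.

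In the remaining case, $\beta\in S$ and the outputs of $\beta$ occur neither in $\cI+\cJ$ nor in another block of $S$. Put $S^*=(S\setminus\{\beta\})\cup\dn N\vt$. By (S1), the rule $\rho$ is applied to $\vt$ in $\Ch(\cI+\cJ+S^*)$. So $\cI+\cJ+S$ maps into this chase by a homomorphism that moves only $\vo$. By (C1), the premise of \eqref{eq:elim} implies $\cI+\cJ+S^*\vdash p(\va)$. The blocks of $S^*\subseteq\dn{N^2}\vt$ are reliable, so $S^*$ is eliminable. Hence $\cI+\cJ+\dn N\dom(\cJ)\vdash p(\va)$. As $\cJ$ is detached from $S$, this is the conclusion of \eqref{eq:elim}.
\end{proof}

\section{The Case of First-Order Rewritability}\label{sec:fus}

\subsection{Countermodels of Finite Setwidth}

Any instance of finite setwidth can be completed to a model of a $\fus$ ruleset that again has finite setwidth and agrees with the chase on finitely many given queries.

\begin{theorem}\label{thm:model}
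Consider a ruleset $\cR_1\cut\cR$ where $\cR$ is $\fus$, a model $\cI$ of $\cR_1$ of finite setwidth, and a finite set $\cQ$ of CQs. There is a model $\cM\supseteq\cI$ of $\cR_1\cup\cR$ of finite setwidth such that, for all $p\in\cQ$ and all $\va$ in $\dom(\cI)$,
\[
\cM\models p(\va)\iff\cI\vdash p(\va).
\]
Here $\vdash$ refers to $\cR$.
\end{theorem}

\begin{proof}
Add to $\cQ$ the queries $b_\rho$ for $\rho\in\cR$, and the bodies of $\cR_1$ with all variables free. Take $\cP$ from Lemma~\ref{lem:pair}, and choose distinct elements $c_{\rho,j}\in P$. For every non-full $\rho\in\cR$ and \emph{every} tuple $\vt$ over $P$ of the right length, form the block $(\rho,\vt,\vo)$ with $o_j=\langle c_{\rho,j},[\vt]\rangle$ and rank $\hgt[\vt]$. This is a block system over $\cI$. Let $\cK$ be as in Proposition~\ref{prop:local}, and let $\cM$ be the substructure of $\Ch(\cK)$ induced by the good elements. Then $\cI\subseteq\cM$.

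\smallskip\noindent\emph{$\cM$ has finite setwidth.}
The blocks are FO-definable in $\cP$. For fixed $n$ and a bounded number of elements or blocks, $\dn n$ yields a bounded number of blocks, which a formula can list. By (C2), it is enough to test \eqref{eq:elim} for contexts $\cJ$ made of at most $N$ atoms and the $\top$-atoms of $\va$. A formula can range over these by quantifying over their elements in $P$ and distinguishing finitely many cases for the remaining elements. Both sides of \eqref{eq:elim}, as well as (S1), then say that a fixed rewriting holds in $\cI$ extended by a bounded list of atoms. This is first-order.

Hence soundness, reliability and goodness are definable in $\cP$, and so is $\cK$. The relations of $\cM$ are defined by evaluating the rewritings of the atomic queries in $\cK$. Now Theorem~\ref{thm:friendly}(3) applies.

\smallskip\noindent\emph{$\cM$ satisfies $\cR$.}
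Full rules are preserved in induced substructures. If $\rho$ is non-full and $\cM\models b_\rho(\vt)$, then $\cK\vdash b_\rho(\vt)$. By Proposition~\ref{prop:local}(2), the $\rho$-block with inputs $\vt$ is reliable and has good outputs. So its head lies in $\cM$.

\smallskip\noindent\emph{$\cM$ gives the right answers.}
Let $\va$ lie in $\dom(\cI)$, so that $\dn N\va=\emptyset$. If $\cM\models p(\va)$, then $\cI\vdash p(\va)$ by Proposition~\ref{prop:local}(1). The converse holds by (C1).

\smallskip\noindent\emph{$\cM$ satisfies $\cR_1$.}
Let $p$ be a body of $\cR_1$ with $\cM\models p(\va)$. Then $\cI+\dn N\va\vdash p(\va)$. If $\va$ lies in $\dom(\cI)$, then $\cI\models p(\va)$ by (C3), and the head is satisfied in $\cI$.

Otherwise, let $\beta=(\rho,\vt,\vo)$ have maximal rank in $\dn N\va$. Some output of $\beta$ occurs in $\va$, and none occurs in
\[
\cK'=\cI+(\dn N\va\setminus\{\beta\})+\dn N\vt.
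\]
Since $\beta$ satisfies (S1), the instance $\cI+\dn N\va$ maps into $\Ch(\cK')$ by a homomorphism sending $\vo$ to fresh nulls. By (C1), $p$ has a match in $\Ch(\cK')$ that uses a fresh null. This contradicts (C3).
\end{proof}

\begin{corollary}\label{cor:main}
If $\cR_1$ is $\sw$-controllable and $\cR$ is $\fus$, then $\cR_1\cut\cR$ is $\sw$-controllable. In particular, for every ruleset in $\fps\cut\fus$, and hence for every $\fus$ ruleset, each non-entailed Boolean UCQ has a tree-automatic countermodel.
\end{corollary}

\begin{proof}
Let $(\cD,\cR_1\cup\cR)\not\models\bigvee_ip_i(\va_i)$. By (C1), a countermodel also falsifies $\bigvee_i\rew(p_i)(\va_i)$. So some model $\cI$ of $(\cD,\cR_1)$ of finite setwidth falsifies the latter query. Apply Theorem~\ref{thm:model} to $\cI$ and the queries $p_i$. The second claim follows from Theorem~\ref{thm:friendly}(2) and (4).
\end{proof}

\subsection{The Need for a New Measure}

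Giving up MSO-friendliness is unavoidable. For universal models, this was shown in \cite[\S10.1]{FLOR25}. With an order in the lower stratum, a single CQ forces a grid into \emph{every} countermodel.

\begin{proposition}\label{prop:nomso}
There are a ruleset in $\fps\cut\fus$, a database, and a non-entailed Boolean CQ such that every countermodel has infinite width under every MSO-friendly width measure.
\end{proposition}

\begin{proof}
Take the database $\{\pred{A}(\pred{a}),\pred{B}(\pred{b})\}$ and the rules
\begin{gather*}
\pred{A}(x)\to\exists y.\,x{<}y\wedge\pred{A}(y),\qquad
\pred{B}(x)\to\exists y.\,x{<}y\wedge\pred{B}(y),\qquad
x{<}y\wedge y{<}z\to x{<}z,\\
\pred{A}(x)\wedge\pred{B}(y)\to\exists z.\,\pred{P}(x,z)\wedge\pred{P}(y,z).
\end{gather*}
The first line consists of linear rules with transitivity stratified on top, so it is $\fps$ \cite[\S9]{FLOR25}. The second line is a non-recursive, hence $\fus$, upper stratum. The query
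\[
q=\exists xx'z.\,\pred{P}(x,z)\wedge\pred{P}(x',z)\wedge x{<}x'
\]
fails in the chase.

Any countermodel $\cM$ contains chains $a_0<a_1<\cdots$ and $b_0<b_1<\cdots$, and elements $z_{ij}$ with $\pred{P}(a_i,z_{ij})$ and $\pred{P}(b_j,z_{ij})$. As $q$ fails, $<$ is irreflexive on both chains. For the same reason, $\pred{P}(a_k,z_{ij})$ holds only for $k=i$, and $\pred{P}(b_k,z_{ij})$ only for $k=j$.

For a finite tile set $\theta$, let the MSO sentence $\Xi_\theta$ assert that there are sets $X,Y,Z$ and a colouring of $Z$ by tiles such that:
\begin{itemize}
\item $<$ orders each of $X$ and $Y$ in type $\omega$;
\item for each $(x,y)\in X\times Y$, exactly one $z\in Z$ satisfies $\pred{P}(x,z)\wedge\pred{P}(y,z)$;
\item the induced colouring of $X\times Y$ is a correct tiling.
\end{itemize}
If $\Xi_\theta$ has a model, then $\theta$ tiles $\mathbb{N}^2$. If $\theta$ tiles $\mathbb{N}^2$, then $\cM\models\Xi_\theta$. So if $\cM$ had finite width under an MSO-friendly measure, the tile sets that tile $\mathbb{N}^2$ could be enumerated. This is impossible \cite{Ber66}.
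\end{proof}

\section{Universal Models and Quantifier Elimination}\label{sec:qe}

The countermodels just built depend on the query. We now show that rewritability is also visible in one universal model.

\begin{definition}[saturated chase]
The \emph{saturated chase} $\Sat(\cI)$ under $\cR$ is built from $\cI$ in rounds. Each round applies all full rules. In addition, for each non-full $\rho$ and each tuple $\vt$ that satisfies $b_\rho$ for the first time, it creates countably infinitely many blocks $(\rho,\vt,\vo)$ with fresh outputs, and adds their heads.\defend
\end{definition}

Like the Skolem chase, $\Sat(\cI)$ is a universal model of $(\cI,\cR)$.

\begin{theorem}\label{thm:qe}
A ruleset $\cR$ is $\fus$ iff for every FO formula $\varphi(\vx)$ there is an FO formula $\varphi^*(\vx)$ such that, for all finite or infinite instances $\cI$ and all $\va$ in $\dom(\cI)$,
\[
\Sat(\cI)\models\varphi(\va)\iff\cI\models\varphi^*(\va).
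\]
In this case, $\varphi^*$ is computable from $\cR$ and $\varphi$.
\end{theorem}

The ``if'' direction is easy. For a CQ $p$, the formula $p^*$ is preserved under homomorphisms between countable structures by (C1), and thus between all structures by L\"owenheim--Skolem. By the homomorphism preservation theorem, it is equivalent to a union of CQs. For the other direction, let $\cR$ be $\fus$ with signature $\Sigma$. We refer to \cite{Hod93} for the standard model theory used below.

\subsection{Axiomatizing the Saturated Chase}

\begin{lemma}\label{lem:satlocal}
For each CQ $p$ one can compute $N(p)$ such that, for all $\cI$ and all tuples $\va$ in $\Sat(\cI)$, if $\Sat(\cI)\models p(\va)$ then $\cI+\dn{N(p)}\va\vdash p(\va)$.
\end{lemma}

\begin{proof}
Apply Section~\ref{sec:local} to the blocks of $\Sat(\cI)$, ranked by their round, with $\cQ$ consisting of $p$ and the queries $b_\rho$. Let $N(p)$ be the resulting $N$. We show by induction on the rank that each block $\beta=(\rho,\vt,\vo)$ is reliable. By hypothesis, the blocks of smaller rank are reliable, so $\vt$ is good. The match of $b_\rho(\vt)$ was derived from $\cI$ and those blocks by full rules. Hence Proposition~\ref{prop:local}(2) applies to $\beta$.

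Thus all elements are good, and $\Sat(\cI)$ is the closure of $\cK$ under the full rules. Proposition~\ref{prop:local}(1) now gives the claim.
\end{proof}

Extend $\Sigma$ to $\Sigma^+$ by a unary predicate for the \emph{base} $\dom(\cI)$, a copy of each predicate of $\Sigma$ for the relations of $\cI$, and a predicate $\pred{W}_\rho(\vt,\vo)$ for the blocks of each non-full rule. In a $\Sigma^+$-structure $\cM$, the base and the copied predicates form a $\Sigma$-structure $\cI_\cM$. Let $\Theta$ be the first-order theory stating the following.

\begin{itemize}
\item[(T1)] The base is nonempty. The copied predicates hold only on the base and imply the original ones. No base element is an output. Every other element is an output of exactly one block, at exactly one position. The parent relation has no cycles.
\item[(T2)] The rules of $\cR$ and the heads of all blocks hold. The inputs of each $\rho$-block satisfy $b_\rho$. For non-full $\rho$, each tuple satisfying $b_\rho$ is the input tuple of infinitely many $\rho$-blocks.
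\item[(T3)] For each CQ $p$ over $\Sigma$ and all $\va$: if $p(\va)$ holds, then $\cI_\cM+\dn{N(p)}\va$ satisfies $\rew(p)(\va)$.
\end{itemize}

The theory $\Theta$ is recursively enumerable. By Lemma~\ref{lem:satlocal}, the natural expansion of every $\Sat(\cI)$ is a model. Other models may have infinite chains of parents.

\subsection{A Back-and-Forth System}

Let $\cM$ and $\cM'$ be models of $\Theta$. A set of elements is \emph{closed} if, with each output of a block, it contains all inputs and outputs of that block. A \emph{local isomorphism} is a bijection $f\colon A\to A'$ between countable closed subsets of $\cM$ and $\cM'$ such that
\begin{itemize}
\item $f$ maps each block with outputs in $A$ to a block of the same rule, and
\item $f$ restricts on the base elements to a partial elementary map from $\cI_\cM$ to $\cI_{\cM'}$.
\end{itemize}
The second condition includes that $\cI_\cM$ and $\cI_{\cM'}$ are elementarily equivalent. By (T1), $f^{-1}$ is also a local isomorphism.

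\begin{lemma}\label{lem:cq}
If $f\colon A\to A'$ is a local isomorphism, $p$ is a CQ over $\Sigma$, and $\cM\models p(\va)$ with $\va$ in $A$, then $\cM'\models p(f(\va))$.
\end{lemma}

\begin{proof}
By (T3), a disjunct of $\rew(p)(\va)$ has a match in $\cI_\cM+\dn{N(p)}\va$. The blocks involved lie in $A$, so $f$ preserves their heads. Elements of the match outside $A$ occur only in atoms of $\cI_\cM$. As $f$ is elementary on the base, they have suitable counterparts in $\cI_{\cM'}$. Hence $\cM'\models\rew(p)(f(\va))$. Since $\cM'\models\cR$, it satisfies $p(f(\va))$.
\end{proof}

The next lemma reproduces finitely many blocks of $\cM$ in $\cM'$ without identifying any outputs. This is where we need infinitely many witnesses per trigger.

\begin{lemma}\label{lem:extend}
Let $f\colon A\to A'$ be a local isomorphism. Let $S$ be a finite set of blocks of $\cM$ with no output in $A$, let $H$ be a finite set of $\Sigma$-atoms of $\cM$, and let $Z$ be a finite subset of $\cM'$. Then some map $g$ from the elements of $S$ and $H$ to $\cM'$
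\begin{itemize}
\item agrees with $f$ on elements of $A$,
\item preserves the atoms in $H$ and the blocks in $S$, and
\item maps the outputs of $S$ injectively to elements outside $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $|S|$, for all $H$ simultaneously. The case $S=\emptyset$ is Lemma~\ref{lem:cq}.

Otherwise, by acyclicity, choose $\beta=(\rho,\vt,\vo)\in S$ that is not a proper ancestor of any block in $S$. Let $\va$ list $\el(S)$ and the elements of $A$ occurring in $H$. View $H$, together with the $\top$-atoms of $\va$, as a CQ $p(\va)$ whose other elements are existentially quantified. By (T3), some finite $H_1\subseteq\cI_\cM+\dn{N(p)}\va$ satisfies $H_1\vdash p(\va)$.

Every block in $\dn{N(p)}\va$ belongs to $S$, is an ancestor of a block in $S$, or lies in the closed set $A$. So $\beta$ is the only one of them containing an element of $\vo$. Hence every atom of $H_1$ that contains an element of $\vo$ is a head atom of $\beta$ or a $\top$-atom.

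Let $H_2$ consist of the other atoms of $H_1$ and a match of $b_\rho(\vt)$ in $\cM$, which exists by (T2). The induction hypothesis for $S\setminus\{\beta\}$ and $H_2$ gives a map $g_2$, and $\cM'\models b_\rho(g_2(\vt))$. By (T2), $\cM'$ has a block $(\rho,g_2(\vt),\vo')$ whose outputs avoid $Z$ and the range of $g_2$. Let $g_1$ send $\vo$ to $\vo'$ and agree with $g_2$ elsewhere. Then $g_1$ preserves $S$ and $H_1$, and it maps the outputs of $S$ injectively outside $Z$. By (C1), $\cM'\models p(g_1(\va))$. Witnesses for this CQ extend the restriction of $g_1$ to $\va$ to the required map $g$.
\end{proof}

\begin{proposition}\label{prop:elementary}
Every local isomorphism is a partial elementary map of $\Sigma^+$-structures.
\end{proposition}

\begin{proof}
Passing to elementary extensions, assume that $\cM$ and $\cM'$ are $\aleph_1$-saturated. Local isomorphisms preserve atomic formulae in both directions, by definition and by Lemma~\ref{lem:cq}. By symmetry, it suffices to extend a local isomorphism $f\colon A\to A'$ to any given element $b$ of $\cM$.

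Let $C$ be the least closed set containing $b$. It is countable. Since $\cI_{\cM'}$ is $\aleph_1$-saturated, we can first extend $f$ to the base elements of $C$. So assume that $C\setminus A$ consists of outputs. Take a variable for each element of $C\setminus A$, and consider the following conditions over $A'$:
\begin{itemize}
\item each block with outputs in $C\setminus A$ is mapped to a block of the same rule;
\item the variables take pairwise distinct values outside $A'$.
\end{itemize}
Any finitely many of these conditions can be satisfied by Lemma~\ref{lem:extend}. Take for $S$ the blocks they mention, together with the blocks that output the elements of $C\setminus A$ they mention. By saturation, all conditions can be satisfied at once. This extends $f$ to a local isomorphism on $A\cup C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qe}]
Any set of base elements is closed. So by Proposition~\ref{prop:elementary}, for $\cM\models\Theta$ and a base tuple $\va$, the truth of $\varphi(\va)$ in $\cM$ depends only on the complete type of $\va$ in $\cI_\cM$. By compactness, $\Theta$ proves that $\varphi(\vx)$ is equivalent, on base tuples, to some formula $\varphi^*(\vx)$ evaluated in the base. Such a formula is found by enumerating proofs from $\Theta$.
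\end{proof}

\subsection{Consequences and Limitations}

\begin{corollary}\label{cor:universal}
\leavevmode
\begin{enumerate}
\item For a $\fus$ ruleset and a database $\cD$, the universal model $\Sat(\cD)$ has a decidable and stable first-order theory. For a fixed ruleset, each FO query on $\Sat(\cD)$ has data complexity in $\mathrm{AC}^0$.
\item Every knowledge base with a ruleset in $\fps\cut\fus$ has a universal model whose first-order theory reduces, by $\varphi\mapsto\varphi^*$, to that of a subinstance of finite partitionwidth.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), only stability needs an argument. Let $A$ be a closed set of infinite cardinality $\kappa$ containing the base, in a model of the $\Sigma^+$-theory of $\Sat(\cD)$. By Proposition~\ref{prop:elementary}, the type of an element $b$ over $A$ is determined by the blocks of the least closed set containing $b$, taken with $b$ distinguished and up to isomorphism over $A$. This leaves at most $\kappa^{\aleph_0}$ types, so the theory is stable.

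For (2), let $\cI$ be a universal model of finite partitionwidth for the lower stratum, and form $\Sat(\cI)$ under the upper one. No new matches of lower bodies arise, so this is a universal model of the whole knowledge base.
\end{proof}

Stability means that no first-order formula orders arbitrarily long sequences of tuples. This is similar in spirit to the result of \cite{LOT25} that a $\fus$ chase contains arbitrarily large tournaments only if it contains a loop.

The translations of Theorem~\ref{thm:qe} compose. Thus first-order querying remains decidable after any finite sequence of steps, each of which either adds FO-defined relations or forms the saturated chase under a $\fus$ ruleset. Saturation is essential, however. In the Skolem chase, the \emph{number} of witnesses can carry information over unbounded distances without any CQ noticing (see Appendix~\ref{app:skolem}).

\begin{proposition}\label{prop:skolem}
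There are a $\fus$ ruleset and an FO query on its Skolem chase that is not equivalent to any FO query on the database.
\end{proposition}

\section{The Case of Counting and Transitive Guards}\label{sec:fragments}

We finally treat the three fragments without the finite-model property that are named in \cite{FLOR25}. The proofs are in Appendix~\ref{app:fragments}. The first result confirms the conjecture in \cite[\S4]{FLOR25}.

\begin{theorem}\label{thm:c2}
Every satisfiable $\Ctwo$ sentence has a model of finite partitionwidth. Over a binary signature, it has a model of finite cliquewidth.
\end{theorem}

GF+TG \cite{ST04} is the guarded fragment with equality, in which designated binary predicates are interpreted transitively and occur only as guards. TGF+TG \cite{KM20} additionally allows unguarded quantification over formulae with at most two free variables, and forbids equality. We take both logics to be constant-free.

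\begin{theorem}\label{thm:tg}
Every satisfiable sentence of \textup{GF+TG} or \textup{TGF+TG} has a model of finite setwidth, and hence a tree-automatic model.
\end{theorem}

The transitive part of such a model can be made tree-interpretable. But every pair on an infinite transitive chain may demand a witness, and these witnesses are supplied by Lemma~\ref{lem:pair}.

\section{Conclusion}

A single procedure decides UCQ entailment for $\fps$, $\fus$ and $\fps\cut\fus$, as well as satisfiability for $\Ctwo$, GF+TG and TGF+TG: search in parallel for a proof and for a tree-automatic countermodel. In this sense, rewritability is a case of finite width. The price is the step from MSO-friendliness to FO-friendliness, and Proposition~\ref{prop:nomso} shows that it must be paid. On the side of universal models, rewritability amounts to an effective reduction of first-order logic on the saturated chase to first-order logic on the input.

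Two questions remain. Our countermodels are tailored to finitely many queries, and we do not know whether every $\fus$ knowledge base has a \emph{universal} model of finite setwidth. Also, Theorem~\ref{thm:qe} gives no explicit bound on the size of $\varphi^*$. It would be useful to have such bounds for concrete classes such as linear or sticky rules.

\appendix

\section{Proof for Section \ref{sec:qe}}\label{app:skolem}

\begin{proof}[Proof of Proposition~\ref{prop:skolem}]
Consider the rules
\begin{align}
\pred{Start}(x)&\to\exists au.\ \pred{At}(a,x)\wedge\pred{Tr}(a,u),\label{r1}\\
\pred{E}(x,y)&\to\exists auv.\ \pred{At}(a,y)\wedge\pred{Tr}(a,u)\wedge\pred{Tr}(a,v),\label{r2}\\
\pred{At}(a,x)\wedge\pred{E}(x,y)\wedge\pred{Tr}(a,u)&\to\exists a'.\ \pred{At}(a',y)\wedge\pred{F}(a,u,a'),\label{r3}\\
\pred{F}(a,u,a')\wedge\pred{Tr}(a,u)\wedge\pred{Tr}(a,v)&\to\exists v'.\ \pred{Tr}(a',v')\wedge\pred{G}(v,v').\label{r4}
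\end{align}
Write $r(y)$ and $r'(y)$ for the nulls that \eqref{r2} creates for $a$ and $u$. Write $f(a,u,y)$ and $g(a',v)$ for the nulls created by \eqref{r3} and \eqref{r4}.

Over a database with only $\pred{Start}$- and $\pred{E}$-atoms, $f(a,u,y)$ has exactly as many $\pred{Tr}$-successors as $a$. Hence $\exists a.\,\pred{At}(a,y)\wedge\exists^{=1}u.\pred{Tr}(a,u)$ holds in the Skolem chase iff $y$ is $\pred{E}$-reachable from a $\pred{Start}$-element. This is not first-order definable on databases.

To see that the ruleset is $\fus$, it suffices to show that it has bounded derivation depth (see, e.g., \cite{OMCR22}). Let $H$ be a set of $m$ atoms in the chase of an arbitrary database $\cD$. Call $a'=f(a,u,y)$ \emph{used} if $H$ contains $\pred{F}(a,u,a')$ or an atom $\pred{G}(v,g(a',v))$. Define a map $\pi$ by recursion on terms. It fixes the constants and the nulls created by \eqref{r1} and \eqref{r2}. Otherwise:
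\begin{itemize}
\item If $a'=f(a,u,y)$ is used, then $\pi a'=f(\pi a,\pi u,y)$ and $\pi g(a',v)=g(\pi a',\pi v)$.
\item If $a'=f(a,u,y)$ is not used, then $\pi a'=r(y)$ and $\pi g(a',v)=r'(y)$.
\item If $a'$ is a constant, the trigger creating $g(a',v)$ uses database atoms $\pred{F}(a,u,a')$ and $\pred{Tr}(a,u)$. Put $\pi g(a',v)=g(a',\pi v)$ if $\pred{G}(v,g(a',v))\in H$, and $\pi g(a',v)=g(a',u)$ otherwise.
\end{itemize}
By induction along the chase, all these images exist, and $\pi$ preserves all $\pred{At}$- and $\pred{Tr}$-atoms. By construction, it also preserves the remaining atoms of $H$. Along a branch of an image term, each used null accounts for at most two levels. Each atom $\pred{G}(v,g(a',v))\in H$ with $a'$ a constant accounts for at most one. All other cases end the branch within one level. So $\pi(H)$ is derived within $2m+1$ rounds.
\end{proof}

\section{Proofs for Section \ref{sec:fragments}}\label{app:fragments}

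A \emph{$1$-type} is the atomic type of an element, and a \emph{$2$-type} is the atomic type of an ordered pair of distinct elements.

\subsection{Two Variables with Counting}

We use the familiar device of kings and their court, as in \cite{GOR97}.

\begin{proof}[Proof of Theorem~\ref{thm:c2}]
Finite instances have finite partitionwidth, so suppose that the sentence has a countably infinite model $\cA$. Constants can be replaced by unary predicates, and atoms with three distinct arguments can be ignored. By the normal form of \cite{GOR97,PH05}, after expanding $\cA$ we may assume that the sentence is
\[
\forall x.\alpha(x)\ \wedge\ \forall xy.\big(x=y\vee\beta(x,y)\big)\ \wedge\ \bigwedge_h\forall x\,\exists^{=c_h}y.\big(\pred{F}_h(x,y)\wedge x\neq y\big),
\]
with $\alpha$ and $\beta$ quantifier-free. Say that $a$ \emph{calls} $b\neq a$ if some $\pred{F}_h(a,b)$ holds. Each element calls at most $m=\sum_hc_h$ others. A pair is \emph{mutual} if each member calls the other, and \emph{silent} if neither does.

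A \emph{king} is an element whose $1$-type is realized finitely often. Let the finite set $C$ consist of the kings, the elements called by kings, and the members of mutual pairs whose $2$-type is realized finitely often. We need two facts.

\begin{enumerate}
\item[(i)] Any two $1$-types of non-kings, equal or not, are realized by a silent pair. Indeed, take disjoint sets of $n>2m$ realizations of each. At most $2mn<n^2$ of the pairs involve a call.
\item[(ii)] If a mutual pair has a member outside $C$, then some pair disjoint from $C$ has the same $2$-type. Indeed, the type is realized infinitely often, and each element lies in at most $m$ unordered mutual pairs.
\end{enumerate}

We build a forest with roots $C$, in which each node has a \emph{template} in $\cA$ and carries its $1$-type. Roots are their own templates. All other templates lie outside $C$. Kings have no children.

Let $x$ be a non-king node with template $a$. Consider each non-king $b$ called by $a$. Skip $b$ if $x$ is a root and $b\in C$, or if the call was marked as \emph{served} when $x$ was created. Otherwise, give $x$ a child $y$ such that $(x,y)$ has the $2$-type of $(a,b)$.
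\begin{itemize}
\item If $b$ does not call $a$, the template of $y$ is any element outside $C$ with the $1$-type of $b$.
\item If $b$ calls $a$, note that $a$ or $b$ lies outside $C$. By (ii), choose a pair $(a',b')$ outside $C$ with the $2$-type of $(a,b)$. Give $y$ the template $b'$, and mark its call to $a'$ as served.
\end{itemize}

It remains to assign the other $2$-types. Pairs of roots keep their type from $\cA$. A non-root with template $a$ is related to a king as $a$ is. All remaining pairs consist of non-kings. They receive a silent type from (i), chosen according to the $1$-types of the lexicographically smaller and the larger node.

All $1$-types and $2$-types of the resulting structure occur in $\cA$, so the universal conjuncts hold. Kings call only elements of $C$, exactly as in $\cA$. The calls of every other node correspond bijectively, with the same $2$-types, to those of its template. So the counting conjuncts hold as well.

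The forest has finitely many roots and branching at most $m$. Label the roots individually. Label every other node with its $2$-types towards its parent and towards the kings. Each relation is then definable from the labels, the parent relation and the lexicographic order. Hence the model is MSO-interpretable in an adorned tree.
\end{proof}

\subsection{Transitive Guards}

The first step below adapts the tree-like models of Szwast and Tendera \cite{ST04}.

\begin{proof}[Proof of Theorem~\ref{thm:tg}]
Let $\cA$ be a countable model. Rename subformulae by fresh predicates in the usual way, replace closed subformulae by their truth values in $\cA$ while asserting them separately, and expand $\cA$ accordingly. We may then assume that the sentence is $\Phi_0\wedge\Phi_1$, as follows.

The sentence $\Phi_0$ mentions no transitive predicate. Its conjuncts have the form
\[
\forall\vx.\big(\gamma(\vx)\to\exists\vy.\psi(\vx,\vy)\big),
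\]
where $\psi$ is quantifier-free, $\vy$ may be empty, and $\gamma$ is a relational atom containing all of $\vx$. The guard $\gamma$ may be absent if $|\vx|\leq1$, and in TGF+TG also if $|\vx|=2$.

The conjuncts of $\Phi_1$ have the forms
\begin{gather*}
\forall x.\big(\pred{U}(x)\leftrightarrow\pred{T}(x,x)\big),\qquad
\forall xy.\big(\pred{T}^\pm(x,y)\wedge\pred{U}(x)\to\pred{E}(x,y)\big),\\
\forall x.\big(\pred{U}(x)\to\exists y.\,\pred{T}^\pm(x,y)\wedge\pred{E}(x,y)\big).
\end{gather*}
Here $\pred{T}$ is a transitive predicate, $\pred{T}^\pm$ is $\pred{T}$ or its converse, and $\pred{U},\pred{E}$ are ordinary predicates. We include a conjunct of the first form for each $\pred{T}$.

In the case of TGF+TG, replace $\cA$ by $\cA\times\{0,1\}$, with all relations pulled back along the projection. This preserves transitivity and equality-free sentences.

A \emph{$\pred{T}$-cluster} of $\cA$ is a class of the equivalence ``$a=b$, or $\pred{T}(a,b)$ and $\pred{T}(b,a)$''. For each existential conjunct of $\Phi_1$, add a unary \emph{flag} that marks the elements with a witness in their own $\pred{T}$-cluster. From now on, types refer only to the ordinary predicates, including the flags. A $1$-type still determines all transitive loops.

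Call a $2$-type \emph{admissible} if it is realized in $\cA$. For GF+TG, also call it admissible if its two $1$-types are realized in $\cA$ and it has no atom containing both elements. For any two realized $1$-types, fix an admissible \emph{default} type connecting them, in a way that does not depend on the order of the pair. For GF+TG, use the type without joint atoms. For TGF+TG and equal $1$-types, use the symmetric type of a pair $((a,0),(a,1))$.

\medskip\noindent\emph{Step 1: the transitive part.}
We build a model $\cB$ of $\Phi_1$ and of transitivity that has finite partitionwidth. It will realize exactly the $1$-types of $\cA$ and only admissible $2$-types, and it will have no atom with three distinct arguments.

Let $K$ be a $\pred{T}$-cluster. By the finite-model property of two-variable logic with equality \cite{Mor75}, there is a finite structure $K^\circ$ that realizes exactly the $1$-types of $K$ and only $2$-types realized in $K$, and in which each element flagged for a conjunct about $\pred{T}$ has a corresponding $\pred{E}$-successor. Let $\pred{T}$ hold between all distinct elements of $K^\circ$. Choose $K^\circ$ depending only on $\pred{T}$ and the types realized in $K$, so that finitely many such structures occur. A copy of $K^\circ$ is a \emph{$\pred{T}$-cell with template $K$}.

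Start with one element for each $1$-type of $\cA$, and repeat the following steps fairly.
\begin{itemize}
\item If $x$ lies in no $\pred{T}$-cell, choose a $\pred{T}$-cluster realizing its $1$-type. Add a cell with this template that contains $x$ and is otherwise fresh.
\item Suppose that $x$ lies in a $\pred{T}$-cell with template $K$, and needs a witness for a conjunct about $\pred{T}$ for which it is not flagged. Take $a\in K$ with the $1$-type of $x$, and a witness $b\notin K$ for $a$. Add a fresh $\pred{T}$-cell whose template is the cluster of $b$, and pick $y$ in it with the $1$-type of $b$. \emph{Link} $x$ and $y$ by the $2$-type of $(a,b)$ and the single $\pred{T}$-atom between $a$ and $b$.
\end{itemize}
Then close each $\pred{T}$ transitively. Cells and links are arranged as a forest. So no two distinct elements are related by two different transitive predicates, and elements of different $\pred{T}$-cells are $\pred{T}$-related in at most one direction.

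If $\pred{T}(x,y)$ holds across cells, the templates strictly increase along the connecting path of links. Hence $\cA$ has a $\pred{T}$-related pair of distinct elements with the $1$-types of $x$ and $y$. Unless $x$ and $y$ are linked, give them the $2$-type of such a pair, chosen according to $\pred{T}$ and the two $1$-types. All remaining pairs receive the default type.

Every $\pred{T}$-related pair of $\cB$ has the type of a $\pred{T}$-related pair of $\cA$, and all witnesses have been supplied. So $\cB\models\Phi_1$. The forest has bounded branching and finitely many kinds of cells and links, and transitive closure is MSO-definable. Thus $\cB$ is MSO-interpretable in an adorned tree.

\medskip\noindent\emph{Step 2: the remaining witnesses.}
Apply Lemma~\ref{lem:pair} to $\cB$. The domain of the model $\cM$ consists of all $\langle i,u\rangle$ with $i\in P$ and $u\in\dom(\cB)$. The elements with the same $i$ form a \emph{sheet}, which carries a copy of $\cB$. There are no transitive atoms across sheets. So $\cM$ will satisfy $\Phi_1$ and transitivity.

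Let $k$ bound the number of variables in a conjunct of $\Phi_0$. Consider the finitely many types $\tau(\vx,y)$ of tuples of between $2$ and $k$ distinct elements of $\cA$. Choose distinct $c_\tau\in P$, and elements $u_\tau$ of $\cB$ with the $1$-type that $\tau$ gives to $y$. For a tuple $\va$ of $|\vx|$ distinct elements of $\cM$, put
\[
e_\tau(\va)=\big\langle\langle c_\tau,[\va]\rangle,u_\tau\big\rangle.
\]
This element has greater height than the entries of $\va$, and it lies in none of their sheets. Call a set \emph{designated} if it is $\{e_\tau(\va)\}\cup Y$ for a nonempty set $Y$ of entries of $\va$. Its highest element determines $\tau$ and $\va$.

For each set $X$ of at most $k$ elements that is not contained in a sheet, we define the atoms whose set of arguments is exactly $X$, by induction on $|X|$.
\begin{itemize}
\item If $X$ is designated, and all its proper subsets carry exactly the atoms prescribed by $\tau(\va,e_\tau(\va))$, then $X$ receives the prescribed atoms too.
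\item Otherwise, $X$ receives the default type if $|X|=2$, and no atoms if $|X|>2$.
\end{itemize}
Larger sets receive no atoms. The induction has depth at most $k$. So $\cM$ is FO-definable in $\cP$ and has finite setwidth.

By construction, every element of $\cM$ has a type realized in $\cA$, and so does the set of arguments of every ordinary atom. For TGF+TG, the same holds for every pair. Moreover, if $\va$ has the type that $\tau$ gives to $\vx$, then $(\va,e_\tau(\va))$ has type $\tau$, by induction on $|Y|$.

Now let a tuple satisfy the premise of a conjunct of $\Phi_0$. Some tuple of $\cA$ has the same type, and that tuple has witnesses in $\cA$. We copy these witnesses into $\cM$ one element at a time, using the elements $e_\tau$. If $\vx$ is empty, we start from the fact that $\cM$ realizes all $1$-types of $\cA$. Hence $\cM\models\Phi_0$. Since transitivity is first-order expressible, Theorem~\ref{thm:friendly}(4) provides a tree-automatic model.
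\end{proof}

\end{document}
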